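\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
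\newcommand{\ub}{{\underline{\beta}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\pket}{\mathrm{pket}}
\newcommand{\dlog}{d\!\log}
\newcommand{\Syn}{\mathbf{Syn}}
\newcommand{\Et}{\mathbf{Et}}
\newcommand{\An}{\mathbf{An}}
\newcommand{\Cr}{\mathbf{Cr}}
\newcommand{\DR}{\mathbf{dR}}
\newcommand{\HK}{\mathbf{HK}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}

\title{The cone of the syntomic--\'etale comparison with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a $p$-adic local system associated to a filtered Frobenius log-crystal on a semistable pair, Andreatta, Bertolini, Seveso and Venerucci construct a morphism from syntomic to \'etale cohomology, and prove that it is bijective in degree $0$. This paper determines its kernel and its image in every degree and for every twist $r$, with or without support, and with no properness assumption. We show that a dual exponential map identifies the cone of the morphism with $\Fil^r$ of the logarithmic de Rham complex, shifted by $-1$. We compute the connecting morphism as a trace on Hyodo-Kato cohomology. We deduce the exact range in which the comparison is an isomorphism, the independence of syntomic cohomology from the semistable model and, in the proper case, a description of the homologically trivial syntomic classes by the Bloch-Kato condition $\rH^1_g$.
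\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The geometric setup}

\subsection{Notation}\label{sec:not}
Throughout, $p$ is an odd prime and $K$ is a finite extension of $\Q_p$, with uniformizer $\pi$ and maximal unramified subfield $K_0$. Put $e=[K:K_0]$ and $W=\cO_{K_0}$, with Frobenius $\sigma$. Let $S$ be the $p$-adically completed divided power envelope of $W[\![Z]\!]\to\cO_K$, $Z\mapsto\pi$, with the Frobenius $\varphi(Z)=Z^p$. Put $G=\mathrm{Gal}(\overline K/K)$ and let $\chi$ be the cyclotomic character. Compatible systems of roots of $1$ and of $\pi$, of all orders, give elements $\epsilon^\nu$ ($\nu\in\Q$) and $\pi^\flat$ of $\cO_{\Cp}^\flat$. We set $t=\log[\epsilon]$ and define $\kappa\colon G\to\Z_p$ by $g\pi^\flat=\epsilon^{\kappa(g)}\pi^\flat$. Fontaine's map $A_{\inf}\to\cO_{\Cp}$ is denoted by $\vartheta$.

We write $[F\to F']$ for a mapping fiber. In particular $[F]^N$ and $[F]^{\Phi=p^r}$ are the fibers of endomorphisms $N$ and $1-p^{-r}\Phi$. A commutative square of complexes is \emph{cartesian} if its total complex is acyclic. The symbol $\cC(T,-)$ stands for continuous functions on a profinite set $T$, and $C(G,-)$ for continuous cochains, with differential $\delta$. For a filtered colimit of Banach or Fr\'echet spaces, for instance one obtained by inverting $t$ or by adjoining a variable, these functors and completed tensor products are applied before taking the colimit. We often use the following consequence of \cite[Prop.~10.5]{Sch}.

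\smallskip
\noindent(B) \emph{A continuous quasi-isomorphism of complexes of Banach spaces over $K_0$ or $K$ is a homotopy equivalence, with continuous homotopies. Hence it stays a quasi-isomorphism after applying an additive functor on Banach spaces, such as $V\hot-$ or $\cC(T,-)$.}
\smallskip

For example, (B) and Tate's theorem \cite{Tate} give the following.

\smallskip
\noindent(T) \emph{Let $V$ be a $K$-Banach space with trivial action. Then $C(G,V\hot_K t^jB_\dR^+)$ is acyclic for $j>0$. If $B$ is $\Cp$, $B_\dR$, or $t^jB_\dR^+$ with $j\le0$, then $(1,\log\chi)\colon V\oplus V[-1]\to C(G,V\hot_KB)$ is a quasi-isomorphism.}

\subsection{Setting}\label{sec:setting}
Let $(\cX,\mathcal D=\cup_{j\in I}\mathcal D_j)$ be a strict semistable pair over $\cO_K$, as in \cite[Assumption 1.1]{ABSV}, with generic fiber $(X,D)$. We suppose that $\cX$ is quasi-compact, separated and of relative dimension $d$, but not that it is proper. Fix a finite cover by affine opens $\cX_\beta$, each formally \'etale over a ring
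\begin{equation}\label{eq:chart}
R^0=\cO_K\{T_0,\dots,T_d\}/(T_0\cdots T_a-\pi).
\end{equation}
On $\cX_\beta$ the divisor $\mathcal D$ is $T_{a+1}\cdots T_d=0$, and each $\mathcal D_j$ meeting $\cX_\beta$ is cut out by one coordinate. Let $\fX_\beta$ be the formally \'etale lift of $\cX_\beta$ over $\fR^0=W[\![Z]\!]\{T_0,\dots,T_d\}/(T_0\cdots T_a-Z)$, with the Frobenius $T_i\mapsto T_i^p$. For a multi-index $\ub=(\beta_1,\dots,\beta_n)$, the intersection $\cX_\ub$ embeds in the exactified product $\fX_\ub$ of the $\fX_{\beta_i}$ over $W[\![Z]\!]$; see \cite[\S4.1]{ABSV}.

The coefficients are those of \cite[\S2 \& \S8]{ABSV}.
\begin{itemize}
\item[i.] $\fE$ is a crystal in finite locally free modules on the log-scheme $\cX\otimes\Z/p$, relative to $W$ with trivial log-structure. It comes with maps $\Phi_\fE\colon\varphi^*\fE\to\fE$ and $V_\fE\colon\fE\to\varphi^*\fE$ whose two composites are $p^h$.
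\item[ii.] $\cE$ is the vector bundle with log-connection on $X$ defined by $\fE$. It carries a finite filtration by subbundles satisfying Griffiths transversality.
\item[iii.] $\cL$ is a $\Z_p$-local system on $X_{\mathrm{ket}}$, with unipotent geometric monodromy along $D$, which is crystalline associated to $(\cE,\fE)$. Thus there are compatible horizontal isomorphisms
\[
\hL\otimes\cO\BB_\dR\cong\cE\otimes\cO\BB_\dR,\qquad
\hL\otimes\cO_{\fX_\beta}\BB_\crys\cong\fE_\beta\otimes\cO_{\fX_\beta}\BB_\crys,
\]
the first filtered and the others Frobenius equivariant.
\end{itemize}

To treat all support conditions at once, fix a subset $I^\star\subset I$. Put $D^\star=\cup_{j\in I^\star}D_j$, write $\mathfrak D^\star$ for its lifts, and let $\jmath\colon X\setminus D^\star\to X$ be the inclusion. Denote by $\An$, $\Cr$ and $\DR$ the \v Cech-de Rham complexes of \cite[\S4]{ABSV} representing
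\[
\RG_{\mathrm{an}}\bigl(\cX_k/W,\fE^{\rm conv}(-\mathfrak D^\star)\bigr),\quad
\RG_\crys\bigl((\cX\otimes\Z/p)/W,\fE(-\mathfrak D^\star)\bigr)[p^{-1}],\quad
\RG_{\mathrm{logdR}}\bigl(X,\cE(-D^\star)\bigr).
\]
The first is formed on the tubes of the special fibers $\cX_{\ub,k}$ in the $\fX_\ub$, and the second on the divided power envelopes. Both involve the form $\dlog Z$. There are morphisms $\An\to\Cr\xrightarrow{\gamma}\DR$, where $\gamma$ sends $Z$ to $\pi$ and $\dlog Z$ to $0$. Base change along $S\to W$, $Z\mapsto0$, together with $\dlog Z\mapsto0$, gives the Hyodo-Kato complex $\HK$ as a quotient of $\Cr$.

\begin{definition}
For $r\in\Z$ set
\[
\Syn(r)=\bigl[\An\xrightarrow{(1-p^{-r}\Phi,\gamma)}\An\oplus\DR/\Fil^r\DR\bigr],\qquad
\Et(r)=\Bigl(\mathrm R\varprojlim_n\RG\bigl(X_{\mathrm{ket}},\jmath_!\jmath^*\cL/p^n(r)\bigr)\Bigr)[p^{-1}].
\]
\end{definition}

For $I^\star=\emptyset$ these are the complex $\Syn(\cE,\fE,r)$ of \cite{ABSV} and $\RG_{\rm et}(U,\cL(r))[p^{-1}]$, where $U=X\setminus D$. For $I^\star=I$ they are $\Syn^{c-\infty}(\cE,\fE,r)$ and $\RG_{{\rm et},c}(U,\cL(r))[p^{-1}]$.

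\section{Comparison with \'etale cohomology}\label{sec:comp}

\subsection{The comparison morphism}\label{sec:rho}
We recall the construction of \cite[\S9 \& \S10]{ABSV}, in a form in which the diagrams commute strictly. For $J\subset I^\star$ let $X_J^\partial$ be $\cap_{j\in J}D_j$ with the log-structure pulled back from $X$. If $\BB$ is a period sheaf, $\BB_J$ denotes the direct image on $X_\pket$ of the corresponding sheaf on $X_J^\partial$. We write $\BB^\star$ for the complex $\BB_\emptyset\to\oplus_{|J|=1}\BB_J\to\cdots$ and set
\[
\bB_\crys=\RG(X_\pket,\hL\otimes\BB_\crys^\star),\qquad\bB_\dR=\RG(X_\pket,\hL\otimes\BB_\dR^\star).
\]
Resolving $\jmath_!$ by the strata \cite[Lemma 2.1.5]{LLZ} and using the fundamental exact sequence on each of them \cite[Lemma 10.2]{ABSV}, one gets
\begin{equation}\label{eq:fes}
\Et(r)\simeq\bigl[[\bB_\crys]^{\varphi=p^r}\oplus\Fil^r\bB_\dR\to\bB_\dR\bigr].
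\end{equation}

Over $X_\ub$, the Poincar\'e lemma resolves $\hL\otimes\BB_{\crys,J}$ by $\fE_\ub\otimes\cO_{\fX_\ub}\BB_{\crys,J}\otimes\Omega^{\log,\bullet}_{\fX_\ub}$, and $\hL\otimes\BB_{\dR,J}$ by $\cE\otimes\cO\BB_{\dR,J}\otimes\Omega_X^{\log,\bullet}$. The first resolution does not depend on which $\beta_i$ is used in (iii). Indeed, the resulting isomorphisms on horizontal sections agree after the injection $\BB_\crys\subset\BB_\dR$. To represent $\bB_\crys$ and $\bB_\dR$, we evaluate functorial flabby resolutions of these de Rham complexes on the objects $X_{\ub,\overline K}\times G^q$, and take the total complex over $\ub$, $J$ and $q$.

A local equation of the $j$-th divisor maps to $0$ in these sheaves when $j\in J$. Hence $x\mapsto x\otimes1$ defines a commutative square
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{[\Cr]^{\Phi=p^r}\ar[r]\ar[d]_\gamma&[\bB_\crys]^{\varphi=p^r}\ar[d]\\ \DR\ar[r]^\eta&\bB_\dR,}}
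\end{equation}
in which $\eta$ is filtered. Now $\Syn(r)\simeq[[\An]^{\Phi=p^r}\oplus\Fil^r\DR\to\DR]$. So \eqref{eq:fes}, \eqref{eq:square} and $\An\to\Cr$ give a commutative square
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{\Syn(r)\ar[r]^\rho\ar[d]&\Et(r)\ar[d]\\ \Fil^r\DR\ar[r]^\eta&\Fil^r\bB_\dR.}}
\end{equation}
Its right vertical arrow is induced by $\Q_pt^r\subset\Fil^r\BB_\dR$. The maps $\rho^i=\rH^i(\rho)$ are the morphisms $\rho^i_{\rm Syn}(r)$ and $\rho^i_{{\rm Syn},c}(r)$ of \cite[Thm.~2]{ABSV}. (With support, loc.~cit.\ passes through formal neighborhoods of the strata. The map from these factors through the strata themselves, again because their equations map to $0$.)

\begin{lemma}\label{lem:dualexp}
The map $(\eta,\log\chi\cup\eta)\colon\Fil^r\DR\oplus\Fil^r\DR[-1]\to\Fil^r\bB_\dR$ is a quasi-isomorphism.
\end{lemma}

This is well known, cf.\ \cite[\S3.3]{DLLZb}, and a proof is included in \S\ref{sec:acyc}. As in Kato's definition for Galois representations \cite[Ch.~II]{KatoBdR}, we put:

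\begin{definition}
The \emph{dual exponential} $\exp^*\colon\Et(r)\to\Fil^r\DR[-1]$ is the map $\Et(r)\to\Fil^r\bB_\dR$ followed by the projection on the second summand in Lemma \ref{lem:dualexp}.
\end{definition}

\subsection{Its kernel and its image}
The aim of the paper is to prove the next two theorems.

\begin{theorem}\label{thm:cone}
For every $r\in\Z$ and every $I^\star\subset I$ the square \eqref{eq:main} is cartesian. Hence there is a distinguished triangle
\[
\Syn(r)\xrightarrow{\ \rho\ }\Et(r)\xrightarrow{\ \exp^*\ }\Fil^r\DR[-1]\xrightarrow{\ \partial\ }\Syn(r)[1],
\]
and a long exact sequence
\[
\cdots\to\rH^{i-2}(\Fil^r\DR)\xrightarrow{\partial}\rH^i(\Syn(r))\xrightarrow{\rho^i}\rH^i(\Et(r))\xrightarrow{\exp^*}\rH^{i-1}(\Fil^r\DR)\to\cdots.
\]
\end{theorem}

In \S\ref{sec:HKglobal} we construct the Hyodo-Kato isomorphism $\iota_\pi\colon\rH^j(\HK)\otimes_{K_0}K\cong\rH^j(\DR)$. We also define a map $\mu\colon\rH^j(\HK)\to\rH^{j+2}(\Syn(r))$, given by multiplication by $\dlog Z$, which vanishes on the image of $1-p^{1-r}\Phi$.

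\begin{theorem}\label{thm:boundary}
Up to sign, the connecting map $\partial$ is the composite
\[
\rH^j(\Fil^r\DR)\to\rH^j(\DR)\xrightarrow{\iota_\pi^{-1}}\rH^j(\HK)\otimes_{K_0}K\xrightarrow{1\otimes\Tr_{K/K_0}}\rH^j(\HK)\xrightarrow{\ \mu\ }\rH^{j+2}(\Syn(r)).
\]
\end{theorem}

\begin{cor}\label{cor:range}
(1) Let $n\in\Z$. The map $\rho^i$ is bijective for all $i\le n$ and injective for $i=n+1$ if and only if $\rH^j(\Fil^r\DR)=0$ for all $j<n$.

(2) Suppose that $\Fil^{w+1}\cE=0$. Then $\rho^i$ is bijective for $i\le r-w$ and injective for $i=r-w+1$. If $r>w+d$, it is bijective for every $i$.

(3) If $1-p^{1-r}\Phi$ is surjective on $\rH^{i-2}(\HK)$, then $\rho^i$ is injective.

(4) Up to canonical quasi-isomorphism, $\Syn(r)$ depends only on $(X,D,D^\star)$ and on the de Rham associated pair $(\cL,\cE)$. It does not depend on $\cX$ or on $\fE$.
\end{cor}
\begin{proof}
Claim (1) is read off from the long exact sequence. Claim (2) follows because $\Fil^{r-q}\cE\otimes\Omega^{\log,q}_X$ vanishes for $q<r-w$ and for $q>d$. Claim (3) follows from Theorem \ref{thm:boundary}. For (4), the other three corners of \eqref{eq:main}, and the maps between them, are defined on the generic fiber.
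\end{proof}

\begin{remark}
The bounds in (2) cannot be improved in general. For constant coefficients, $X$ affinoid, $I^\star=\emptyset$ and $0\le r\le d$, the group $\rH^r(\Fil^r\DR)$ is the non-zero space of closed $r$-forms.

For particular coefficients, (1) gives much more than (2). Let $\cX$ be an open formal subscheme of a compactified modular curve of neat level prime to $p$, and take $I^\star=\emptyset$. Let $\cL$ be the $k$-th symmetric power of the relative $\rH^1$ of the universal elliptic curve \cite[Prop.~8.5]{ABSV}, so that $w=k$. For $1\le r\le k+1$ the Kodaira-Spencer isomorphism gives $\Fil^r\DR\simeq\RG(X,\omega^{k+2})[-1]$. Hence $\rho^1$ is bijective, and
\[
0\to\rH^2(\Syn(r))\to\rH^2_{\rm et}(U,\cL(r))[p^{-1}]\xrightarrow{\exp^*}\rH^0(X,\omega^{k+2})\to\rH^3(\Syn(r))
\]
is exact.
\end{remark}

\begin{remark}
In \cite[Prop.~10.3]{ABSV} the map $\rho^0$ is shown to be bijective. For constant coefficients the range $i\le r$ is the theorem of Colmez and Nizio\l{} \cite[Thm.~1.1]{CN}, which extends work of Kato, Kurihara and Tsuji; see also \cite{NN}. Abhinandan \cite{Abh} obtains the range $i\le r-w-1$ for the non-logarithmic syntomic complex of a Fontaine-Laffaille module of level $[0,w]$, with $w\le p-2$, on a smooth scheme over an unramified base. He has a local version for representations of finite height, and suggests the range $i\le r-w$ for the logarithmic complex. Hauck \cite{Hau1} treats crystalline local systems on smooth proper formal schemes, in a range of degrees.

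The closest earlier result is in \cite{Hau2}. There Hauck defines syntomic cohomology with coefficients for smooth partially proper rigid spaces by means of analytic stacks. He proves a cartesian square of the same shape as \eqref{eq:main}, whose lower row is the cohomology of two Hodge-Tate stacks, and deduces the range $i\le r-w$ in that setting.

Theorems \ref{thm:cone} and \ref{thm:boundary} apply to arbitrary quasi-compact semistable pairs, with supports, and describe $\rho$ outside of these ranges as well. For $X$ a point they reduce to classical facts on the dual exponential \cite{BK,KatoBdR}. For non-proper $X$ we do not know of an earlier computation of the cone, even with constant coefficients. Our results are rational, whereas \cite{CN} and \cite{Abh} also bound the torsion. We do not use the semistable comparison theorem with coefficients, for which see \cite{Tian,DDY}.
\end{remark}

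\begin{remark}\label{rmk:local}
The complexes $\An$, $\Cr$, $\HK$, $\DR$, $\bB_\crys$ and $\bB_\dR$ are total complexes over finitely many $\ub$. The projection $\fX_\ub\to\fX_{\beta_1}$ is $W[\![Z]\!]$-linear and commutes with Frobenius. By the Poincar\'e lemmas (\cite[Thm.~6.4]{KatoLog}, \cite[\S2.2]{Shiho} and those above) it induces quasi-isomorphisms on their terms over $\cX_\ub$. So, to prove that a natural map between such complexes is a quasi-isomorphism, we may assume that the cover consists of one chart.
\end{remark}

\section{Explicit complexes}\label{sec:explicit}

Assume that $\cX=\mathrm{Spf}(R)$ has a single chart \eqref{eq:chart}, with lift $\fR$. Fix $J\subset I^\star$ with non-empty stratum, and view it as a subset of $\{a+1,\dots,d\}$. Put
\[
P=P_J=(\fR\hot_{W[\![Z]\!]}S)/(T_j:j\in J),
\]
and let $P^0$ be the same ring for $\fR^0$. Then $P^0$ is topologically free over $S$ on the monomials $T^\alpha$ with $\alpha\in\mathbb N^{d+1}$ such that
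\begin{equation}\label{eq:mono}
\min(\alpha_0,\dots,\alpha_a)=0,\qquad\alpha_j=0\ \text{ for }j\in J.
\end{equation}
In particular $P/p^n$ is flat over $S/p^n$. Let $N,\nabla_1,\dots,\nabla_d$ be the derivations dual to the basis $\dlog Z,\dlog T_1,\dots,\dlog T_d$. We have $\nabla_iT^\alpha=\nu_i(\alpha)T^\alpha$, where
\[
\nu(\alpha)=(\alpha_1-\alpha_0,\dots,\alpha_a-\alpha_0,\alpha_{a+1},\dots,\alpha_d).
\]

The crystal $\fE$ gives a finite projective $P$-module $E$ with commuting operators $N,\nabla_1,\dots,\nabla_d$. Consider the Koszul complex and its specializations
\[
M=\Kos(\nabla_1,\dots,\nabla_d;E),\qquad M_0=M\hot_SW,\qquad M_K=(M\hot_S\cO_K)[p^{-1}].
\]
The Frobenius $\Phi$ of $M$ is $p^q\Phi_\fE$ in degree $q$, and $N\Phi=p\Phi N$. The de Rham complex relative to $W$ is $[M]^N$, with Frobenius $(\Phi,p\Phi)$. By the monomial description, the ideal of $\mathfrak D^\star$ is resolved by $P_\emptyset\to\oplus_{|J|=1}P_J\to\cdots$. Hence $\Cr$, $\HK$ and $\DR$ are resolved by the complexes $[M]^N[p^{-1}]$, $M_0[p^{-1}]$ and $M_K$ for varying $J$.

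\begin{lemma}\label{lem:contract}
There are integers $c_k\ge0$ with $c_k/k\to\infty$ such that $\varphi^k\colon S\to S/p^{c_k}$ factors through $S\to W$. Hence $M^+=\ker(M\to M_0)$ satisfies $\Phi^kM^+\subset p^{c_k}M^+$.
\end{lemma}
\begin{proof}
The elements $Z^i/\lfloor i/e\rfloor!$ form a topological basis of $S$. For $i\ge1$, the map $\varphi^k$ sends such an element to $\lfloor p^ki/e\rfloor!/\lfloor i/e\rfloor!$ times another one. This factor has valuation at least $(p^k-1)/(pe)-1$. The last claim follows since $M_0$ is $p$-torsion free.
\end{proof}

The next lemma is a form of Cartier descent. Put $h'=h+d$.

\begin{lemma}\label{lem:psi}
(1) Denote also by $\Phi\colon M\hot_{S,\varphi}S\to M$ the linearized Frobenius. There is an $S$-linear morphism of complexes $\psi$ in the opposite direction such that $\psi\Phi=p^{h'}$ and $\Phi\psi$ is $S$-linearly homotopic to $p^{h'}$.

(2) The endomorphism $N^{h'+1}$ of $M_0$ is $W$-linearly homotopic to $0$.
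\end{lemma}
\begin{proof}
(1) Grade $P^0$ by the class of $\nu(\alpha)$ in $(\Z/p)^d$. By \eqref{eq:mono}, the relative Frobenius identifies $P^0\hot_{S,\varphi}S$ with the part of degree $0$. Since $P$ is formally \'etale over $P^0$, Frobenius induces $P\hot_{P^0,\varphi}P^0\cong P$. We get a decomposition $P=\oplus_\nu P_{(\nu)}$ with $P_{(0)}=P\hot_{S,\varphi}S$. Setting $E'=E\hot_{S,\varphi}S$, we obtain
\[
\varphi^*E=\bigoplus_{\nu\in(\Z/p)^d}E'\otimes_{P_{(0)}}P_{(\nu)},\qquad\nabla_i(x\otimes f)=p\nabla_ix\otimes f+x\otimes\nabla_if.
\]
On the summand of index $\nu$ we have $\nabla_i\equiv\nu_i$ modulo $p$. If $\nu\neq0$, one of the $\nabla_i$ is therefore invertible, and the Koszul complex of the summand is contractible. For $\nu=0$ that complex is $\Kos(p\nabla_i;E')$. The linearized Frobenius is the composite
\[
\Kos(\nabla_i;E')\xrightarrow{p^q}\Kos(p\nabla_i;E')\subset\Kos(\nabla_i;\varphi^*E)\xrightarrow{\Phi_\fE}M.
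\]
Take for $\psi$ the composite of $V_\fE$, the projection on the summand $\nu=0$, and multiplication by $p^{d-q}$ in degree $q$.

(2) On $M_0$ we view $\psi$ as a $\sigma^{-1}$-linear endomorphism. Write $p^{h'}=\Phi\psi+ds+sd$ and $f=N^{h'+1}$. Since $f\Phi=p^{h'+1}\Phi f$, we get
\[
p^{h'}f=p\,\Phi(p^{h'}f)\psi+d(fs)+(fs)d.
\]
By iteration, $\sum_{m\ge0}p^m\Phi^m(fs)\psi^m$ is a null-homotopy of $p^{h'}f$. This proves the claim on $M_0[p^{-1}]$ with a bounded homotopy, which is the sense in which (2) is meant and used.
\end{proof}

\begin{lemma}\label{lem:ancrys}
For any $\cX$ as in \S\ref{sec:setting}, the map $[\An]^{\Phi=p^r}\to[\Cr]^{\Phi=p^r}$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
By Remark \ref{rmk:local} we may assume that there is one chart. Let $F_m$ be the sections of the de Rham complex of $\fE^{\rm conv}(-\mathfrak D^\star)$ over the affinoid $|Z|^{ep^m}\le|p|$ of the tube. Frobenius maps $F_m$ to $F_{m+1}$. Since $W\{Z,Z^{ep}/p\}\subset S\subset W\{Z,Z^e/p\}$, the construction of $\fE^{\rm conv}$ gives maps $F_1\to\Cr\to F_0$. Thus each of $F_{m+1}\to F_m$ and $F_1\to\Cr$ admits a map in the opposite direction such that both composites are $\Phi$. So $\Phi$ kills their kernels and cokernels, and they become quasi-isomorphisms after applying $[-]^{\Phi=p^r}$. Finally $\An=\mathrm R\varprojlim_mF_m$, because the tube is quasi-Stein.
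\end{proof}

From now on we use $\Cr$ in place of $\An$ in the definition of $\Syn(r)$.

\section{Relation with Hyodo-Kato cohomology}\label{sec:HK}

As $\cX$ is not proper, the cohomology of $M_0$ need not be finite dimensional or separated. We therefore need the Hyodo-Kato section at the level of complexes, commuting strictly with $\Phi$ and $N$. The argument is Dwork's trick, as in \cite{HK} and \cite{Bei}.

\subsection{The local construction}
Keep the notation of \S\ref{sec:explicit}. For an integer $c>h'$ define
\[
H=H_c(M)=\Bigl[\prod_{m\ge1}p^{-c(m-1)}M\longrightarrow\prod_{m\ge1}p^{-cm}M\Bigr],\qquad(x_m)\longmapsto(x_m-\Phi x_{m+1}).
\]
On the $m$-th factor of each product we let $W$ act through $\sigma^{-m}$, we let $\Phi$ act as $\Phi$, and we let $N$ act as $p^mN$. Then $H$ is a bounded complex of $p$-adically complete, $p$-torsion free $W$-modules, on which $N\equiv0$ modulo $p$. The morphism
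\[
\iota\colon H\to M,\qquad(x_m)\mapsto\Phi x_1\ \text{ on the first product},
\]
is $W$-linear and commutes with $\Phi$ and $N$. Let $\iota_0\colon H\to M_0$ be its reduction.

\begin{proposition}\label{prop:HK}
After inverting $p$, the following hold.

(1) The map $\iota_0$ is a quasi-isomorphism, and $N^{h'+1}$ is continuously homotopic to $0$ on $H$.

(2) The map $[[H]^N]^{\Phi=p^r}\to[[M]^N]^{\Phi=p^r}$ is a quasi-isomorphism.

(3) For every $p$-adically complete and $p$-torsion free $S$-algebra $\Lambda$, the map $H\hot_W\Lambda\to M\hot_S\Lambda$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
(1) The sequence $0\to H_c(M^+)\to H_c(M)\to H_c(M_0)\to0$ is exact. After inverting $p$, the map defining $H_c(M^+)$ is an endomorphism $1-\Theta$, where $\Theta(x)_m=\Phi x_{m+1}$. By Lemma \ref{lem:contract} we have $\|\Theta^k\|\le|p|^{c_k-ck}$, which tends to $0$. So $H_c(M^+)[p^{-1}]$ is acyclic.

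Consider next the surjection $H_c(M_0)\to M_0$, $(x_m)\mapsto x_1$. In the variables $y_m=p^{cm}x_{m+1}$, its kernel is the fiber of the endomorphism $p^c\tau-\Phi$ of $\prod_{m\ge1}M_0$. Here $(\tau y)_m=y_{m-1}$, with $y_0=0$. We have
\[
\psi(p^c\tau-\Phi)=-p^{h'}(1-p^{c-h'}\psi\tau),
\]
and the last factor is invertible because $c>h'$. By Lemma \ref{lem:psi}, $\psi$ is a homotopy equivalence of $(\prod M_0)[p^{-1}]$. Hence the kernel is acyclic after inverting $p$. Since $\Phi$ is a quasi-isomorphism on $M_0[p^{-1}]$, so is $\iota_0$. The claim on $N$ follows from (B) and Lemma \ref{lem:psi}(2).

(2) Both sides map quasi-isomorphically to $[[M_0]^N]^{\Phi=p^r}$. For the source this is (1). For the target it holds because $1-p^{j}\Phi$ is invertible on $M^+[p^{-1}]$ for every $j\in\Z$, by Lemma \ref{lem:contract}.

(3) By (1) and (B) there is an $n$ such that $p^n$ is $W$-linearly homotopic to $0$ on the integral cone of $\iota_0$. Choose $k$ with $c_k>n$ and consider the commutative square
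\[
\xymatrix{H\hot_{W,\sigma^k}\Lambda\ar[r]^\iota\ar[d]_{\Phi^k}&M\hot_{S,\varphi^k}\Lambda\ar[d]^{\Phi^k}\\ H\hot_W\Lambda\ar[r]^\iota&M\hot_S\Lambda.}
\]
After inverting $p$ the vertical arrows are homotopy equivalences. This follows from Lemma \ref{lem:psi}(1) on the right, and from (1) and (B) on the left.

Let $Q$ be the cone of the top arrow. Its terms are $p$-adically complete and, by flatness, $p$-torsion free. By Lemma \ref{lem:contract}, $Q/p^{c_k}$ is a base change of the cone of $\iota_0$. So for each cocycle $x$ of $Q$ we can write $p^nx=dy+p^{n+1}x'$, and $x'$ is again a cocycle. Iterating, we find that $p^nx$ is a coboundary. Thus $Q[p^{-1}]$ is acyclic.
\end{proof}

\begin{lemma}\label{lem:lambda}
Let $F$ be a complex of $\Q_p$-vector spaces with an endomorphism $N$ which is locally nilpotent on cohomology. Let $N$ act on $F[\lambda]$ as $N+\partial/\partial\lambda$. Then $\lambda\mapsto0$ defines a quasi-isomorphism $[F[\lambda]]^N\to F$.
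\end{lemma}
\begin{proof}
On $\rH^i(F)[\lambda]$ the operator $N+\partial/\partial\lambda$ is surjective. Its kernel consists of the polynomials $\exp(-\lambda N)x$ with $x\in\rH^i(F)$.
\end{proof}

\subsection{The maps $\iota_\pi$ and $\mu$}\label{sec:HKglobal}
Let $\cX$ be general again. Following Kim and Hain \cite{KH}, see also \cite{EY}, form the complex $\Cr[\lambda]$, with $d\lambda=\dlog Z$ and $\Phi\lambda=p\lambda$. Setting $\lambda=0$ gives morphisms
\[
\Cr[\lambda]\to\HK,\qquad\gamma_K\colon\Cr[\lambda]\otimes_{K_0}K\to\DR.
\]
Apply $H_c$ to the integral \v Cech-de Rham complex underlying $\Cr$, invert $p$, and take the colimit over $c$. Call the result $\bH$. Let $\dlog Z$ act on the $m$-th factors as multiplication by $p^{-m}\dlog Z$. This defines a complex $\bH[\lambda]$ and a Frobenius equivariant morphism $\iota\colon\bH[\lambda]\to\Cr[\lambda]$.

\begin{proposition}\label{prop:HKglobal}
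The composites $\bH[\lambda]\to\HK$ and $\bH[\lambda]\otimes_{K_0}K\to\DR$ are quasi-isomorphisms.
\end{proposition}
\begin{proof}
By (B) and the filtration by the degree in $\lambda$, the formation of $\bH[\lambda]$ preserves quasi-isomorphisms of Banach complexes. As in Remark \ref{rmk:local} and \S\ref{sec:explicit}, we reduce to one chart and one stratum. There the rule $(x_m,x'_m)\mapsto x_m+p^{-m}\dlog Z\wedge x'_m$ identifies $\varinjlim_c[H_c(M)[p^{-1}][\lambda]]^N$ with $\bH[\lambda]$. We conclude by Lemma \ref{lem:lambda}, Proposition \ref{prop:HK}(1), and Proposition \ref{prop:HK}(3) with $\Lambda=\cO_K$.
\end{proof}

We obtain a Frobenius equivariant section and an isomorphism
\[
\mathrm s\colon\rH^j(\HK)\cong\rH^j(\bH[\lambda])\to\rH^j(\Cr[\lambda]),\qquad\iota_\pi=\gamma_K\circ(\mathrm s\otimes1)\colon\rH^j(\HK)\otimes_{K_0}K\cong\rH^j(\DR).
\]
The rule $\sum_kx_k\lambda^k\mapsto\dlog Z\wedge x_0$ anticommutes with the differentials. We define $\mu$ as the composite
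\[
\rH^j(\HK)\xrightarrow{\ \mathrm s\ }\rH^j(\Cr[\lambda])\longrightarrow\rH^{j+1}(\Cr)\longrightarrow\rH^{j+2}(\Syn(r)).
\]
The last arrow comes from the copy of $\Cr$ which is the target of $1-p^{-r}\Phi$. Note that $\dlog Z\wedge(1-p^{1-r}\Phi)x_0=(1-p^{-r}\Phi)(\dlog Z\wedge x_0)$ and $\gamma(\dlog Z)=0$. Hence $\mu$ kills the image of $1-p^{1-r}\Phi$.

\section{Period sheaves}\label{sec:period}

\subsection{Passing to annuli}\label{sec:annuli}
As in \cite{CN}, we replace $B_\crys$ by rings of functions on annuli. For $s>0$ put $|\sum p^k[x_k]|_s=\sup_k|p|^k|x_k^\sharp|^s$. For a compact interval $\Xi\subset(0,\infty)$ let $B_\Xi$ be the completion of $A_{\inf}[p^{-1},[\pi^\flat]^{-1}]$ for $\sup_{s\in\Xi}|\cdot|_s$, and let $A_\Xi$ be its unit ball. Frobenius is an isometry $B_{p\Xi}\cong B_\Xi$. The element $t$ has one simple zero for each $s\in p^\Z$ and no other zero. The one at $s=1$ is $\ker\vartheta$.

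Fix $s_0$ with $(p-1)/p<s_0<1$. For rational numbers $s_1,s_2$ with $(p-1)/p<s_1<s_0<s_2<1$ set
\[
\Sigma'=[s_1,s_2],\qquad\Sigma''=[ps_1,ps_2],\qquad\Sigma=[s_1,ps_2].
\]
Then $t$ is a unit in $B_{\Sigma'}$ and in $B_{\Sigma''}$, while $B_\Sigma/t^n=B_\dR^+/t^n$. There are two maps $B_\Sigma\to B_{\Sigma'}$, namely restriction and Frobenius. The latter factors through the restriction to $B_{\Sigma''}$.

From now on $\Xi$ is one of these three intervals. Put $\xi=([\epsilon]-1)/([\epsilon^{1/p}]-1)$, a generator of $\ker\vartheta$. For $s\in\Xi$ we have $s>(p-1)/p>1/(p-1)$, so that $|[\epsilon]-1|_s\le|p|$ and $|\xi|_s<|p|^{1/(p-1)}$. Therefore
\begin{equation}\label{eq:small}
A_\Xi\text{ is an }A_\crys\text{-algebra},\qquad\xi\text{ is nilpotent in }A_\Xi/p,\qquad tA_\Xi=([\epsilon]-1)A_\Xi\subset pA_\Xi.
\end{equation}
Let $\Lambda_\Xi=A_\Xi\langle u-1\rangle$, where the brackets denote a $p$-adically completed divided power polynomial algebra. It is an $S$-algebra via $Z\mapsto[\pi^\flat]u$. It carries the operators $N=u\,\partial/\partial u$, $\varphi(u)=u^p$ and $g(u)=[\epsilon]^{-\kappa(g)}u$. The element $\ell=\log u$ satisfies
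\[
N\ell=1,\qquad\varphi\ell=p\ell,\qquad g\ell=\ell-\kappa(g)t.
\]

Define $\BB_{\Xi,J}$ and $\cO_{\fX_\ub}\BB_{\Xi,J}$ by applying $(-\hot_{A_\crys}A_\Xi)[p^{-1}]$ to $\mathbb A_{\crys,J}$ and $\cO_{\fX_\ub}\mathbb A_{\crys,J}$. Locally the second sheaf is a completed divided power polynomial algebra over the first, so the Poincar\'e lemma holds for it as well. Define $\bB_\Xi$ from the sheaves $\BB_{\Xi,J}[t^{-1}]$ as in \S\ref{sec:rho}. The map $\bB_\crys\to\bB_\dR$ factors through $\bB_\Sigma$.

The log affinoid perfectoid objects form a basis of $X^\partial_{J,\pket}$, and over them Kummer \'etale covers are \'etale \cite[\S5.3]{DLLZa}. On such an object, $\BB_\Xi$ is the ring of functions on the corresponding annulus of the relative Fargues-Fontaine space. We use two facts from \cite[Prop.~II.2.1 \& II.2.5]{FS}. First, $\BB_\Xi$ has no higher cohomology on affinoid perfectoid spaces. Second, the sequence
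\[
0\to\Q_p\to\BB_\Sigma\xrightarrow{1-\varphi}\BB_{\Sigma'}\to0
\]
is exact pro-\'etale locally. Towers of finite \'etale covers suffice here, since a $\Q_p$-torsor on an affinoid comes from a torsor under a lattice.

\begin{lemma}\label{lem:annuli}
The map $[\bB_\crys]^{\varphi=p^r}\to[\bB_\Sigma\xrightarrow{1-p^{-r}\varphi}\bB_{\Sigma'}]$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We argue with sheaves on each stratum. Multiply the sequence above by $t^r$ and use $\BB_\Sigma[t^{-1}]/t^r\BB_\Sigma=\BB_\dR/\Fil^r$. This shows that the fiber of $[\BB_\Sigma[t^{-1}]\to\BB_{\Sigma'}]\to\BB_\dR/\Fil^r$ is $\Q_pt^r$. By the fundamental exact sequence, the same is true for $[\BB_\crys]^{\varphi=p^r}\to\BB_\dR/\Fil^r$.
\end{proof}

\subsection{An acyclicity result}\label{sec:acyc}
We return to one chart and one stratum, as in \S\ref{sec:explicit}. The first part of the next result is a variant of \cite[Thm.~3.39]{AI}. The decomposition used in its proof is that of \cite[\S3]{CK}.

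\begin{proposition}\label{prop:acyc}
Let $T$ be a profinite set. The sheaves $\cO_\fX\BB_{\Xi,J}[t^{-1}]$ and $\Fil^j\cO\BB_{\dR,J}$ have no higher cohomology on $X_{\overline K}\times T$. Their sections are, respectively,
\[
\cC(T,P\hot_S\Lambda_\Xi)[t^{-1}]\qquad\text{and}\qquad\cC\bigl(T,\cO(X_J)\hot_Kt^jB_\dR^+\bigr).
\]
\end{proposition}
\begin{proof}
Adjoin roots of all orders of the $T_i$, subject to $(T_0\cdots T_a)^{1/m}=\pi^{1/m}$. This defines a log affinoid perfectoid cover of $X^\partial_{J,\overline K}$. It is Galois with group $\Delta\cong\widehat\Z^d$, with generators $\gamma_1,\dots,\gamma_d$. Its integral perfectoid ring is $R_\infty=R\hot_{R^0}R^0_\infty$. Here $R^0_\infty$ is topologically free over $\cO_{\Cp}$ on the $T^\alpha$, for $\alpha\in\Q_{\ge0}^{d+1}$ satisfying \eqref{eq:mono}.

Put $w_i=T_i/[T_i^\flat]$ and
\[
\cA=\bigl(A_{\inf}(R_\infty)\hot_{A_{\inf}}\Lambda_\Xi\bigr)\langle w_1-1,\dots,w_d-1\rangle.
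\]
Over the cover, $\cO_\fX\BB_{\Xi,J}$ is a completed direct sum of copies of $\BB_{\Xi,J}$, indexed by the divided monomials in $u-1$ and the $w_i-1$. Applying (B) to \v Cech complexes, we see that it is acyclic on log affinoid perfectoid objects. So the cohomology of the first sheaf on $X_{\overline K}\times T$ is that of
\[
\cC\bigl(T,\Kos(\gamma_1-1,\dots,\gamma_d-1;\cA)\bigr)[t^{-1}].
\]

Let $\cA^0$ be the ring $\cA$ for $R=R^0$. Grade it by the class of $\nu(\alpha)$ in $(\Q/\Z)^d$, which we represent by $\nu\in[0,1)^d$. The ring $\cA$ is the completed base change of $\cA^0$ along $\fR^0\to\fR$, where $\fR^0$ maps to the part of degree $0$ by $T_i\mapsto[T_i^\flat]$. Hence $\cA=\widehat\oplus_\nu\cA_\nu$. Define a $\Lambda_\Xi$-linear operator $D_i$ on $\cA^0_\nu$ by
\[
D_i\bigl([T^\flat]^\alpha f(w)\bigr)=[T^\flat]^\alpha\bigl((\nu_i(\alpha)-\nu_i)f-w_i\,\partial f/\partial w_i\bigr).
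\]
The numbers $\nu_i(\alpha)-\nu_i$ are integers. The operator $D_i$ is a derivation of $\cA^0_0$ and satisfies the Leibniz rule on $\cA^0_\nu$, so it extends to $\cA_\nu$. By \eqref{eq:small} we have $\exp(tD_i)=1+tD_iU_i$, where $U_i$ is a convergent power series in $D_i$ congruent to $1$ modulo $p$. Moreover
\[
\gamma_i=[\epsilon^{\nu_i}]\exp(tD_i)\quad\text{on }\cA_\nu.
\]
This is clear on $\cA^0_\nu$. It extends by \'etaleness, since the ring homomorphisms $\gamma_i$ and $\exp(tD_i)$ agree on the image of $\fR$ modulo $(p,\xi)$.

Suppose that $\nu_i\ne0$. Then $[\epsilon^{\nu_i}]-1$ divides $[\epsilon^{1/p}]-1$; it is a unit if $\nu_i\notin\Z[1/p]$. By \eqref{eq:small} we get $t\in([\epsilon^{\nu_i}]-1)\xi A_\Xi$. So $\gamma_i-1$ is $[\epsilon^{\nu_i}]-1$ times an automorphism of $\cA_\nu$ commuting with $\Delta$. It follows that $t$ is homotopic to $0$ on the Koszul complex of $\cA_\nu$, by an integral homotopy. The same is then true for $\widehat\oplus_{\nu\ne0}\cA_\nu$, and this summand does not contribute.

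On $\cA_0$ the Koszul complex is isomorphic to $\Kos(tD_i;\cA_0)$, hence to $\Kos(D_i;\cA_0)$ once $t$ is inverted. The change of variables $T_i=[T_i^\flat]w_i$, with $w_0=u/(w_1\cdots w_a)$, identifies $\cA_0^0$ with $(P^0\hot_S\Lambda_\Xi)\langle w_1-1,\dots,w_d-1\rangle$. By \'etaleness,
\[
\cA_0=(P\hot_S\Lambda_\Xi)\langle w_1-1,\dots,w_d-1\rangle,
\]
and in these coordinates $D_i=-w_i\,\partial/\partial w_i$. By the divided power Poincar\'e lemma, $\Kos(D_i;\cA_0)$ is homotopy equivalent to $P\hot_S\Lambda_\Xi$. This proves the first claim.

The sheaf $\Fil^j\cO\BB_{\dR,J}$ is complete for its filtration, so for the second claim it suffices to treat the graded pieces. Over the cover these are Tate twists of $\widehat\cO[y_1,\dots,y_d]$, with $y_i=t^{-1}\log w_i$; see \cite[\S2.3]{DLLZb} and \cite[\S2.5]{LLZ}. We have $\gamma_iy_k=y_k-\delta_{ik}$. On a summand $R_{\infty,\nu}$ with $\nu\ne0$, some $\gamma_i$ acts as a root of unity $\zeta\ne1$, and $\zeta-1$ divides $p$. So these summands do not contribute, by induction on the degree in the $y_i$. On $(\cO(X_J)\hot_K\Cp)[y_1,\dots,y_d]$ the $\gamma_i-1$ are the partial difference operators, and their Koszul complex is a split resolution of the constants.
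\end{proof}

Apply the Proposition to the \v Cech nerve $X_{\overline K}\times G^q$ of $X_{\overline K}\to X$. Since $E$ is finite projective over $P$, the terms of $\bB_\Xi$ and of $\Fil^j\bB_\dR$ attached to the stratum $J$ are represented by
\begin{equation}\label{eq:models}
C\bigl(G,[M\hot_S\Lambda_\Xi[t^{-1}]]^N\bigr)\qquad\text{and}\qquad C\bigl(G,\Fil^j(M_K\hot_KB_\dR)\bigr).
\end{equation}
The map $\bB_\Sigma\to\bB_\dR$ is given on them by $Z\mapsto\pi$ and $u\mapsto\pi/[\pi^\flat]$.

\begin{proof}[Proof of Lemma \ref{lem:dualexp}]
We reduce to one chart and one stratum and use \eqref{eq:models}. The filtration on each term of $M_K$ splits, so the claim follows term by term from (T).
\end{proof}

\section{Galois cohomology of the period rings}\label{sec:galois}

Write $B_\Xi^\dagger$ for the colimit of the rings $B_\Xi$ as $s_1$ and $s_2$ tend to $s_0$. In this section $V$ is a $K_0$-Banach space with trivial action of $G$, tensor products are over $K_0$, and $V_K=V\otimes K$. The Galois cohomology of the ring of functions on the whole Fargues-Fontaine space is studied in \cite{CGN}. We need a local version with Banach coefficients.

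\begin{lemma}\label{lem:galois}
We have $\rH^0(G,V\hot B_\Xi^\dagger)=V$, and $\rH^i(G,V\hot B_\Xi^\dagger)=0$ for $i\ge2$. The map $V\to\rH^1(G,V\hot B^\dagger_\Xi)$, $v\mapsto v\kappa t$, is injective. It is bijective for $\Xi=\Sigma'$ and $\Xi=\Sigma''$. For $\Xi=\Sigma$, the map $\vartheta$ identifies its cokernel with $\rH^1(G,V\hot\Cp)=V_K\log\chi$.
\end{lemma}
\begin{proof}
Let $K_m=K(\mu_{p^m})$ and $\Gamma=\mathrm{Gal}(K_\infty/K)$. Let $K_0'$ be the maximal unramified subfield of $K_\infty$, and let $B_{\Xi,K_\infty}$ be the invariants of $\mathrm{Gal}(\overline K/K_\infty)$ in $B_\Xi$. For $m$ large, the theory of overconvergent rings provides a closed $\Gamma$-stable subring $\cR\subset B_{\Xi,K_\infty}$ with the following properties. It is the ring $\varphi^{-m}(\mathbf B_K^{[p^mr;p^ms]})$ of \cite[\S1.1]{Ber08}, for the corresponding interval $[r;s]$; see Prop.~1.1.12 of loc.~cit.\ and \cite[\S4]{Ber02}.
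\begin{itemize}
\item[a.] $\cR$ is the ring of functions on a closed annulus over $K_0'$, in a coordinate $\varpi$ which depends only on $m$. Enlarging $\Xi$ at both ends enlarges the annulus at both ends.
\item[b.] This annulus is \'etale over the line with coordinate $[\epsilon^{1/p^m}]$, so $dt$ is a basis of $\Omega^1_\cR$. For $\Xi=\Sigma$ the map $\vartheta$ identifies $\cR/t$ with $K_m$. In the other two cases $\cR/t=0$.
\item[c.] $\cR$ has a closed $\Gamma$-stable complement in $B_{\Xi,K_\infty}$, on which $g-1$ is bijective for some $g\in\Gamma$.
\end{itemize}
By the acyclicity of $\BB_\Xi$ on the perfectoid field $\widehat K_\infty$ and by (c), the map $C(\Gamma,\cR)\to C(G,B_\Xi)$ is a quasi-isomorphism. By (B) it stays one after applying $V\hot-$.

Choose $g\in\Gamma$ generating an open subgroup $\Gamma'\cong\Z_p$, acting trivially on $K_0'$ and $K_m$, and such that $\|g-1\|\le|p|$ on $\cR$. Then $\nabla=\log g/\log\chi(g)$ is a continuous $K_0'$-linear derivation with $\nabla t=t$, so $\nabla=t\,d/dt$. The operators $\nabla$ and $g-1$ differ by an automorphism commuting with both, so they have the same kernel and the same image. Hence $\rH^0(\Gamma',V\hot\cR)=V\otimes K_0'$, and there is no cohomology in degrees $\ge2$. In degree $1$ we get a $\Gamma$-equivariant exact sequence
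\begin{equation}\label{eq:residue}
0\to\frac{V\hot\Omega^1_\cR}{d(V\hot\cR)}\xrightarrow{f\,dt\,\mapsto\,ft}\rH^1(\Gamma',V\hot\cR)\to V\otimes\cR/t\to0.
\end{equation}
For $\Xi=\Sigma$ the last term is $\rH^1(\Gamma',V\otimes K_m)$. Now take invariants under the finite group $\Gamma/\Gamma'$. We obtain the claims on $\rH^0$ and on $\rH^i$ for $i\geq 2$, for each single interval. By (T) we also see that $\vartheta$ is surjective on $\rH^1$, and that its kernel is the space of invariants of the first term of \eqref{eq:residue}.

It remains to compute the colimit of these invariants. Take two intervals, one contained in the interior of the other, and use the same $m$ and $g$ for both. A $V$-valued form without residue on the larger annulus has a primitive on the smaller one. So restriction on the first term of \eqref{eq:residue} has image $V\otimes L$, where $L=K_0'\,d\varpi/\varpi$. The group $\Gamma$ acts semilinearly on the line $L$, so $\dim_{K_0}L^\Gamma\le1$. The class of $\kappa t$ is defined on the larger interval and is divisible by $t$. Hence it lies in $L^\Gamma$.

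Finally, this class is not $0$. Otherwise $\kappa(g)t=gb-b$ for some $b\in B_\Xi$ and all $g\in G$. For large $n$, the element $[\pi^\flat]^{p^n}\exp(-p^nb)$ would then be $G$-invariant, so it would lie in $K_0$. But its norm $|\cdot|_s$ is $|\pi|^{p^ns}$, which depends on $s$.
\end{proof}

We now adjoin $\ell$, which kills the class $\kappa t$. Let $G$ act trivially on $\lambda$. The map
\[
B_\Sigma^\dagger[t^{-1}][\ell]\to B_\dR[\lambda],\qquad\ell\mapsto\lambda+\log(\pi/[\pi^\flat]),
\]
commutes with $G$ and transforms $N=\partial/\partial\ell$ into $\partial/\partial\lambda$.

\begin{proposition}\label{prop:galois}
For $\Xi=\Sigma'$ and $\Xi=\Sigma''$ the map $V\to C(G,V\hot B_\Xi^\dagger[\ell])$ is a quasi-isomorphism. Moreover, the following square is cartesian:
\[
\xymatrix{V\ar[r]\ar[d]&C\bigl(G,V\hot B_\Sigma^\dagger[t^{-1}][\ell]\bigr)\ar[d]\\ V_K[\lambda]\ar[r]&C\bigl(G,V\hot B_\dR[\lambda]\bigr).}
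\]
\end{proposition}
\begin{proof}
We start with the square. Since $t^{-n}B_\Sigma/B_\Sigma=t^{-n}B_\dR^+/B_\dR^+$, we may replace $B_\Sigma^\dagger[t^{-1}]$ and $B_\dR$ by $B_\Sigma^\dagger$ and $B_\dR^+$. By (T) we may then replace $B_\dR^+$ by $\Cp$, so that $\ell$ maps to $\lambda$. Using polynomials of degree at most $k$, put
\[
F_k=\bigl[C(G,V\hot B^\dagger_\Sigma[\ell]_{\le k})\oplus V_K[\lambda]_{\le k}\longrightarrow C(G,V\hot\Cp[\lambda]_{\le k})\bigr].
\]
We must show that $V\to\varinjlim_kF_k$ is a quasi-isomorphism.

We have $F_k/F_{k-1}\cong F_0$. By Lemma \ref{lem:galois} and (T), the only cohomology groups of $F_0$ are $\rH^0=V$ and $\rH^1=V\kappa t$. Modulo terms of lower degree, $g(\ell^k)-\ell^k=-k\kappa(g)t\,\ell^{k-1}$. So the connecting map
\[
\rH^0(F_k/F_{k-1})\to\rH^1(F_{k-1}/F_{k-2})
\]
is $v\mapsto-kv\kappa t$, which is bijective for $k\ge1$. By induction on $k$ we find that $\rH^0(F_k)=V$, that $\rH^1(F_{k-1})\to\rH^1(F_k)$ is zero, and that $\rH^1(F_k)\cong\rH^1(F_k/F_{k-1})$. The higher groups vanish, and the claim follows.

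For $\Sigma'$ and $\Sigma''$ the same induction applies to $F_k=C(G,V\hot B_\Xi^\dagger[\ell]_{\le k})$.
\end{proof}

\section{Proof of Theorem \ref{thm:cone}}\label{sec:proof}

By \eqref{eq:fes} and Lemma \ref{lem:ancrys}, the total complexes of the squares \eqref{eq:main} and \eqref{eq:square} are quasi-isomorphic. So it suffices to prove that \eqref{eq:square} is cartesian. The triangle then follows from Lemma \ref{lem:dualexp}, which identifies the cone of $\eta$ with $\Fil^r\DR[-1]$.

By Lemma \ref{lem:annuli} we may replace the upper right corner of \eqref{eq:square} by $[\bB_\Sigma\to\bB_{\Sigma'}]$, and we may take the colimit as $s_1,s_2\to s_0$. By Remark \ref{rmk:local} and \S\ref{sec:explicit} we may work with one chart and one stratum. From here on $p$ is inverted in $M$ and in $H$. The left column of the square is now $[[M]^N]^{\Phi=p^r}\to M_K$, and the right column is described by \eqref{eq:models}.

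For $\Xi=\Sigma$ and $\Xi=\Sigma'$ put
\[
F_\Xi=C\bigl(G,[H\hot_{K_0}B_\Xi^\dagger[t^{-1}][\ell]]^N\bigr),\qquad F_\dR=C(G,H\hot_{K_0}B_\dR).
\]
Using $\ell\mapsto\log(\pi/[\pi^\flat])$ we get a commutative square
\begin{equation}\label{eq:Hsquare}
\vcenter{\xymatrix{[[H]^N]^{\Phi=p^r}\ar[r]\ar[d]&[F_\Sigma\xrightarrow{1-p^{-r}\varphi}F_{\Sigma'}]\ar[d]\\ H\otimes_{K_0}K\ar[r]&F_\dR.}}
\end{equation}

\subsection*{Step 1: the square \eqref{eq:Hsquare} is cartesian}
Apply Proposition \ref{prop:galois} to the terms of $H$ and take the fibers of $N$. We find that $[H]^N\to F_{\Sigma'}$ is a quasi-isomorphism. We also get a cartesian square with upper row $[H]^N\to F_\Sigma$ and lower row
\[
[(H\otimes_{K_0}K)[\lambda]]^N\longrightarrow[F_\dR[\lambda]]^N.
\]
By Proposition \ref{prop:HK}(1) and Lemma \ref{lem:lambda}, setting $\lambda=0$ maps this row quasi-isomorphically to $H\otimes_{K_0}K\to F_\dR$. These two facts together give the claim.

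\subsection*{Step 2: comparison of the two squares}
The morphism $\iota$ and $\ell\mapsto\log u$ map \eqref{eq:Hsquare} to the local form of \eqref{eq:square}. We check that this map is a quasi-isomorphism at each corner.

At the upper left corner this is Proposition \ref{prop:HK}(2). At the lower left corner it is Proposition \ref{prop:HK}(3) with $\Lambda=\cO_K$. The lower right corner then follows from (B).

For the upper right corner, it suffices to show that both maps
\[
[H\hot B_\Xi[\ell]]^N\longrightarrow[H\hot\Lambda_\Xi]^N\longrightarrow[M\hot_S\Lambda_\Xi]^N
\]
become quasi-isomorphisms after applying $\cC(G^q,-)$, for every $q$. One then inverts $t$ and passes to the colimit over the intervals. For the second map, use Proposition \ref{prop:HK}(3) and (B).

For the first map we may forget the action of $G$ and consider
\[
\mathrm{ev}\colon[H\hot\Lambda_\Xi]^N\to H\hot B_\Xi,\qquad u\mapsto1.
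\]
On the integral level $N$ is congruent to $u\,\partial/\partial u$ modulo $p$, because $N\equiv0$ on $H$. So the map $(N,\mathrm{ev})$ from $H\hot\Lambda_\Xi$ to $H\hot\Lambda_\Xi\oplus H\hot A_\Xi$ is bijective modulo $p$, hence bijective. Thus $\mathrm{ev}$ is a quasi-isomorphism, also after applying $\cC(G^q,-)$. Its composite with the first map is $\ell\mapsto0$. This is a quasi-isomorphism by Lemma \ref{lem:lambda}, applied to $\cC(G^q,H\hot B_\Xi)$, and Proposition \ref{prop:HK}(1). The proof of Theorem \ref{thm:cone} is complete.\qed

\section{The connecting morphism}\label{sec:boundary}

The proof of Theorem \ref{thm:boundary} uses a lift of $\log\chi$ to the annulus $\Sigma$, whose trivializations at the two ends differ by a trace.

\begin{lemma}\label{lem:cocycle}
There are $K_0$-linear maps
\[
z\colon K[\lambda]\to Z^1\bigl(G,B_\Sigma^\dagger[t^{-1}][\ell]\bigr),\qquad f'\colon K[\lambda]\to B^\dagger_{\Sigma'}[\ell],\qquad f''\colon K[\lambda]\to B^\dagger_{\Sigma''}[\ell]
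\]
such that, for every $q\in K[\lambda]$:

(1) the image of $z(q)$ in $\rH^1(G,B_\dR[\lambda])$ is $q\log\chi$;

(2) the restrictions of $z(q)$ to $\Sigma'$ and to $\Sigma''$ are $\delta f'(q)$ and $\delta f''(q)$;

(3) $z$ and $f''$ commute with $N$, and $Nf'(q)-f'(Nq)=-\Tr_{K/K_0}\bigl(q(0)\bigr)$.
\end{lemma}
\begin{proof}
We begin with constant polynomials. The element $\xi_\pi=1\otimes\pi-[\pi^\flat]\otimes1$ generates the kernel of $A_{\inf}\otimes_W\cO_K\to\cO_{\Cp}$, so it divides $[\epsilon]-1$. Hence $g\xi_\pi/\xi_\pi\equiv1$ modulo $[\pi^\flat]$, and
\[
z_0(g)=\log(g\xi_\pi/\xi_\pi)
\]
is a continuous cocycle with values in $B_\Sigma\otimes_{K_0}K$. We have $|[\pi^\flat]|_s<|\pi|$ on $\Sigma''$ and $|[\pi^\flat]|_s>|\pi|$ on $\Sigma'$. Therefore
\[
z_0=\delta\log(1-[\pi^\flat]/\pi)\ \text{ on }\Sigma'',\qquad z_0=\delta\bigl(\log(1-\pi/[\pi^\flat])-\ell\bigr)\ \text{ on }\Sigma'.
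\]
Let $\mathbf e\in K\otimes_{K_0}K$ be the idempotent of the diagonal. In $B_\dR^+\otimes_{K_0}K$ we can write $\xi_\pi=(t\mathbf e+1-\mathbf e)v$ with $v$ a unit. So modulo $t$ we have $z_0=\mathbf e\log\chi+\delta\log\vartheta(v)$, using Iwasawa's logarithm.

For $q\in K$ put $z(q)=(1\otimes\Tr_{K/K_0})((1\otimes q)z_0)$. By (T) it satisfies (1). The formulas above provide $f''(q)$ with $Nf''(q)=0$. They also provide a primitive of $z(q)$ on $\Sigma'$ whose image under $N$ is $-\Tr_{K/K_0}(q)$.

Next we extend $z$ and $f''$ to $K[\lambda]$. Let $\mathcal Z$ be the $K_0[N]$-module of triples $(q,z,f'')$ which satisfy (1) and the condition on $\Sigma''$ in (2). Proposition \ref{prop:galois}, with $V=K_0$, shows that
\[
\rH^1\bigl(G,B_\Sigma^\dagger[t^{-1}][\ell]\bigr)\cong K[\lambda]\log\chi,\qquad C\bigl(G,B^\dagger_{\Sigma''}[\ell]\bigr)\simeq K_0.
\]
Hence $\mathcal Z\to K[\lambda]$ is surjective. Its kernel consists of the triples $(0,\delta b,b)$ with $b\in B_\Sigma^\dagger[t^{-1}][\ell]$, and $N$ is surjective on this kernel. Let $q$ run over a $K_0$-basis of $K$. Given a lift of $q\lambda^{k-1}/(k-1)!$, we can therefore find a lift of $q\lambda^k/k!$ which $N$ maps to it. This defines $z$ and $f''$ by induction on $k$.

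Finally, by Proposition \ref{prop:galois} there is a linear map $f_1$ with $\delta f_1=z$ on $\Sigma'$. It is unique up to a map with values in $K_0$, so $Nf_1$ does not depend on the choice. Put $f'(q)=Nf_1(\int_0^\lambda q)$. Then $\delta f'=z$, and hence $Nf'=Nf_1$. This gives $Nf'(q)=f'(Nq)$ if $q(0)=0$. For constant $q$ it gives $Nf'(q)=-\Tr_{K/K_0}(q)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:boundary}}
By \eqref{eq:fes} and Lemma \ref{lem:annuli}, the complex $\Et(r)$ is the fiber of
\[
\alpha\colon\bB_\Sigma\oplus\Fil^r\bB_\dR\to\bB_{\Sigma'}\oplus\bB_\dR,\qquad\alpha(b,b')=(b-p^{-r}\varphi b,\ b-b'),
\]
where we pass to the colimit over the intervals. Write $D$ for the total differentials of the complexes $\bB$, so that the differential of the fiber is $(A;A')\mapsto(DA;\alpha A-DA')$. A continuous cochain of $G$ with values in $B^\dagger_\Xi[t^{-1}][\ell]$ can be multiplied by an element of $\Cr$. The product lies in $\bB_\Xi$, and $d\ell=\dlog Z$. Galois cochains are written on the left.

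Let $\omega$ be a cocycle of degree $j$ in $\Fil^r\DR$. Choose a cocycle $x=\sum_kq_k\otimes x_k$ in $K[\lambda]\otimes_{K_0}\Cr$ representing $(\mathrm s\otimes1)\iota_\pi^{-1}(\omega)$. Then $\gamma_K(x)=\omega+dy$ for some $y\in\DR$. Put
\[
\zeta=\dlog Z\wedge\sum_k\Tr_{K/K_0}\bigl(q_k(0)\bigr)\,x_k\in\Cr.
\]
The cocycle $(0,0;\zeta,0)$ of $\Syn(r)$ represents the image of $\omega$ under the composite in the Theorem.

Write $z(x)=\sum_kz(q_k)x_k$, and define $f'(x)$ and $f''(x)$ in the same way. Since $dx=0$, parts (2) and (3) of Lemma \ref{lem:cocycle} give
\[
Dz(x)=0,\qquad Df''(x)=z(x)\ \text{ in }\bB_{\Sigma''},\qquad Df'(x)=z(x)-\zeta\ \text{ in }\bB_{\Sigma'}.
\]
By part (1), evaluated at $\lambda=0$, there is a linear map $f\colon K[\lambda]\to B_\dR$ such that the image of $z(q)$ in $Z^1(G,B_\dR)$ is $q(0)\log\chi+\delta f(q)$. Put $f(x)=\sum_kf(q_k)\gamma(x_k)$. As $\gamma$ kills $\dlog Z$, we get
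\[
D\bigl(f(x)-\log\chi\cdot y\bigr)=z(x)-\log\chi\cdot\omega\quad\text{in }\bB_\dR.
\]
Consider now the cochain
\[
A=\bigl(z(x),\ \log\chi\cdot\omega\,;\ f'(x)-p^{-r}\varphi f''(x),\ f(x)-\log\chi\cdot y\bigr)
\]
of $\Et(r)$. The formulas above show that its differential is $\rho(0,0;\zeta,0)$. So $A$ and $(0,0;\zeta,0)$ define a class in the cone of $\rho$, whose boundary is $\pm(0,0;\zeta,0)$. Its image in the cone of $\eta\colon\Fil^r\DR\to\Fil^r\bB_\dR$ is $\log\chi\cdot\omega$. Hence it is the class that corresponds to $\omega$ in Theorem \ref{thm:cone}, and $\partial\omega=\pm(0,0;\zeta,0)$.\qed

\section{Hochschild-Serre}

Assume that $X$ is proper. Let $V^i$ be the $i$-th cohomology group of the analogue of $\Et(r)$ for $X_{\overline K}$. Let $F^1\rH^i(\Et(r))$ be the kernel of $\rH^i(\Et(r))\to V^i$, and let
\[
\mathrm{HS}^i\colon F^1\rH^i(\Et(r))\to\rH^1(G,V^{i-1})
\]
be the Hochschild-Serre map. Recall that $\rH^1_g(G,V)$ is the kernel of $\rH^1(G,V)\to\rH^1(G,V\otimes B_\dR)$. The following complements \cite[Prop.~12.1]{ABSV}.

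\begin{cor}
A class $x\in F^1\rH^i(\Et(r))$ lies in the image of $\rho^i$ if and only if $\mathrm{HS}^i(x)\in\rH^1_g(G,V^{i-1})$.
\end{cor}
\begin{proof}
We use the de Rham comparison theorem \cite[Thm.~3.2.7 \& \S3.6]{DLLZb}, \cite[Thm.~3.1.10]{LLZ}. It says that $V^i$ is de Rham, that the geometric cohomology of $\hL\otimes\Fil^r\BB^\star_\dR$ is $V^i\otimes B_\dR^+$, and that $\eta$ identifies $\rH^i(\Fil^r\DR)$ with $(V^i\otimes B^+_\dR)^G$. By (T) the groups $\rH^q(G,V^i\otimes B_\dR^+)$ vanish for $q\ge2$. So the Hochschild-Serre spectral sequence gives an exact sequence
\[
0\to\rH^1(G,V^{i-1}\otimes B_\dR^+)\to\rH^i(\Fil^r\bB_\dR)\to(V^i\otimes B_\dR^+)^G\to0,
\]
which is split by $\eta$.

The image $x'$ of $x$ in the middle group lies in the first group, where it is the image of $\mathrm{HS}^i(x)$. By Theorem \ref{thm:cone}, $x$ lies in the image of $\rho^i$ if and only if $x'$ lies in the image of $\eta$. This happens if and only if $x'=0$. Finally, $\rH^1(G,V^{i-1}\otimes B_\dR^+)$ injects into $\rH^1(G,V^{i-1}\otimes B_\dR)$ by (T), since $V^{i-1}$ is de Rham.
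\end{proof}

\end{document}
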